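\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\id}{id}

\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\Oo}{{\mathscr O}^{(1)}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\F}{{\mathscr F}}
\newcommand{\I}{{\mathscr I}}
\newcommand{\J}{{\mathscr J}}
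\newcommand{\M}{{\mathscr M}}

\title{Automorphisms of the clone lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 08A40; secondary 06B05, 08A35}
\keywords{clone lattice, lattice automorphisms, conjugation, idempotent clone, affine functions}

\begin{document}

\begin{abstract}
Every permutation of a set $X$ induces an automorphism of the lattice of all clones on $X$. We prove that for uncountable $X$ there are no others, so that the automorphism group of the clone lattice is the symmetric group of $X$. For every infinite $X$ the lattice determines the cardinality of $X$. If $X$ is countably infinite, then each automorphism agrees with a permutation on all maximal clones, all unary clones, and all clones containing the unary functions. Finite sets behave differently: whenever $|X|\geq 8$ is a power of two, we construct automorphisms which do not come from any permutation. On eight elements the symmetric group has index at least $2^{630}$ in the automorphism group.
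\end{abstract}

\maketitle

\section{Introduction}

\subsection{Clones and conjugation}
Fix a set $X$ with at least two elements. We write $\OO^{(n)}$ for the set of functions $X^n\to X$ and $\OO$ for the union of these sets over $n\geq 1$. A \emph{clone} is a composition-closed subset of $\OO$ containing all projections. Under inclusion the clones form an algebraic lattice $\Cl(X)$, whose compact elements are the finitely generated clones.

A bijection $\gamma:X\to X'$ carries a function $f$ on $X$ to its \emph{conjugate} $f^\gamma$ on $X'$, given by
$$
f^\gamma(\gamma(x_1),\dots,\gamma(x_n))=\gamma(f(x_1,\dots,x_n)).
$$
This yields an isomorphism from $\Cl(X)$ onto $\Cl(X')$. For $X'=X$ we obtain the \emph{inner} automorphisms of $\Cl(X)$. Distinct permutations act differently on the clones generated by single constants, so the inner automorphisms form a copy of the symmetric group $\Sym(X)$ inside $\Aut(\Cl(X))$.

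Our subject is the question whether every automorphism is inner. Put differently: once we know which clone belongs to which constant, does the position of a clone in the lattice tell us which functions it contains?

\subsection{What the lattice remembers}
For infinite $X$, only small parts of $\Cl(X)$ have been described. Gavrilov \cite{Gav65} found that on a countably infinite set exactly two maximal clones contain $\Oo$. Pinsker \cite{Pin04} showed that on a set of regular cardinality the clones properly containing all almost unary functions form a descending chain of length $\omega$. But already on a countable set there are $2^{2^{\aleph_0}}$ clones above $\Oo$ \cite{GSS13}, and the whole lattice is as complicated as its size permits. The following is due to Pinsker \cite{Pin07}; the survey \cite{GP08} contains further results of this kind.

\begin{fact}\label{FAC:universal}
If $X$ is infinite, then every algebraic lattice with at most $2^{|X|}$ compact elements is isomorphic to a complete sublattice of $\Cl(X)$.
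\end{fact}

In particular, if $2^{\aleph_0}=2^{\aleph_1}$, then $\Cl(\omega)$ and $\Cl(\omega_1)$ have the same size and embed into each other. So it is not evident that the lattice remembers even the cardinality of $X$.

One interval which is well understood lies above the clone $\I$ of \emph{idempotent} functions, those with $f(x,\dots,x)=x$ for all $x$. Goldstern and Shelah \cite{GS09} proved that it is isomorphic to the lattice of filters on $X$. We need one step of their argument and repeat its short proof. Write $\fix(f)=\{x\in X: f(x,\dots,x)=x\}$.

\begin{fact}\label{FAC:idem}
For $u\in\Oo$, the clone generated by $\I$ and $u$ consists of all $f\in\OO$ with $\fix(u)\subseteq\fix(f)$.
\end{fact}
\begin{proof}
These $f$ form a clone containing $\I$ and $u$. Given such an $f$, let $H(x_1,\dots,x_n,y)$ be $x_1$ if $x_1=\dots=x_n=y$, and $f(x_1,\dots,x_n)$ otherwise. Then $H\in\I$ and $f(x_1,\dots,x_n)=H(x_1,\dots,x_n,u(x_1))$.
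\end{proof}

The clones invariant under inner automorphisms have received much attention; see \cite{Sze04} for finite and \cite{PinConj} for infinite $X$. Mal'cev \cite{Mal66} proved that the automorphisms of $\OO$ itself, viewed as an algebra under composition, are conjugations. This does not answer our question, since a lattice automorphism moves clones rather than functions. For lattices of equational theories both outcomes occur: Je\v{z}ek \cite{Jez82} showed that the lattice of all theories of a given type has only the obvious automorphisms, while Kisielewicz \cite{Kis04} found unexpected ones for commutative semigroups. We know of no earlier determination of $\Aut(\Cl(X))$ for any $X$ with more than two elements, and of no earlier example of an automorphism which is not inner. We shall prove the following.

\begin{itemize}
\item If $X$ is uncountable, then every automorphism of $\Cl(X)$ is inner (Theorem \ref{THM:uncountable}).
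\item If $X$ is infinite and $\Cl(X)\cong\Cl(X')$, then $|X|=|X'|$ (Theorem \ref{THM:points}).
\item If $X$ is countably infinite, then every automorphism agrees with an inner one on all maximal clones, all unary clones, and all clones above $\Oo$ (Theorem \ref{THM:countable}).
\item If $|X|=k\geq 8$ is a power of two, then not every automorphism is inner, and $\Sym(X)$ has index at least $2^{k!/k^2}$ in $\Aut(\Cl(X))$ (Theorems \ref{THM:outer} and \ref{THM:many}).
\end{itemize}

No set-theoretic assumptions beyond ZFC are used. We do not decide whether all automorphisms are inner when $X$ is countably infinite, or finite of a size not covered above.

The positive results rest on two ideas. First, $\I$ can be recognized by a chain condition, and from $\I$ one recovers the points of $X$. Second, a relation which leaves enough of $X$ unused can be copied into the unused part, where the lattice is able to test whether it is preserved. A finite set may leave no room for this, and the last section shows that the conclusion can then fail.

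\subsection{Notation}
The clone generated by $\F\subseteq\OO$ is $\cl{\F}$, and $\F^{(n)}=\F\cap\OO^{(n)}$. The clone of projections is $\J$. A clone is \emph{unary} iff it is contained in $\cl{\Oo}$. \emph{Atoms} and \emph{maximal clones} are the atoms and the coatoms of $\Cl(X)$. The unary constant function with value $a$ is $c_a$. We call $u\in\Oo$ a \emph{retraction} iff $u\circ u=u$, and an \emph{involution} iff $u\circ u=\id$.

For a relation $\rho\subseteq X^K$, where $K$ may be infinite, $\Pol(\rho)$ is the clone of all functions under whose coordinatewise application $\rho$ is closed. A nonempty $Y\subseteq X$ is a \emph{subuniverse} of a clone $\C$ iff $\C\subseteq\Pol(Y)$. In that case $f\rest Y$ denotes the restriction of $f\in\C^{(n)}$ to $Y^n$, and $\C\rest Y$ is the set of all these restrictions. A set $Y\subseteq X$ is \emph{co-large} iff $|X\setminus Y|=|X|$. In Sections \ref{SEC:base} and \ref{SEC:infinite} the set $X$ is infinite.

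\section{Finding the base set in the lattice}\label{SEC:base}

\subsection{How to recognize $\I$}
A single unary function generates a clone with few subclones. We turn this into a test for idempotence.

\begin{defn}
A clone is \emph{Noetherian} iff it has no infinite strictly ascending chain of subclones. It is \emph{restless} iff $\J$ is its only Noetherian subclone.
\end{defn}

Both properties are preserved by isomorphisms of clone lattices.

\begin{lem}\label{LEM:restlessIdem}
Every restless clone is contained in $\I$.
\end{lem}
\begin{proof}
A clone not contained in $\I$ has a unary member $u\neq\id$, namely $f(x,\dots,x)$ for some $f$. The subclones of $\cl{u}$ correspond to the submonoids of $\{u^k:k\geq 0\}$. Every submonoid of $(\mathbb N,+)$ is finitely generated, so $\cl{u}$ is Noetherian.
\end{proof}

To obtain many restless clones it is enough to prescribe a function on a countable set. Let $R=\Z[\lambda]$ be the polynomial ring in one variable, and define $\ell_n:R^n\to R$ by
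$$
\ell_n(x_1,\dots,x_n)=x_1+\lambda\sum_{i=2}^n(x_i-x_1).
$$

\begin{lem}\label{LEM:gadget}
Let $W\subseteq X$ be identified with $R$, and let $g\in\I^{(n)}$ agree with $\ell_n$ on $W^n$. Then $\cl{g}$ is restless.
\end{lem}
\begin{proof}
On $W$, each member of $\cl{g}$ has the form $\sum_i p_ix_i$, with uniquely determined coefficients $p_i\in R$ whose sum is $1$. Let $h\in\cl{g}$ be a function other than a projection. We show that $\cl{h}$ is not Noetherian.

Since $g$ is idempotent, a term for $h$ involves at least two variables, say $x_1$ and $x_2$. Substituting the number $\frac{1}{2n}$ for $\lambda$ makes all coefficients of $\ell_n$ positive. Hence the coefficient $\mu$ of $x_2$ in $h$ takes a value strictly between $0$ and $1$ at $\frac1{2n}$. So $\mu$ is not a constant polynomial, and $\Z[\mu]$ is a polynomial ring in $\mu$. Put
\begin{align*}
b(x,y)&=h(x,y,x,\dots,x),\\
b_1(x,y)&=b(b(x,y),b(y,x)),\\
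b_{k+1}(x,y)&=b(x,b_k(x,y)).
\end{align*}
On $W$ we have $b(x,y)=x+\mu(y-x)$, and therefore
$$
b_k(x,y)=x+\beta_k(y-x),\quad\text{where } \beta_k=2\mu^k(1-\mu).
$$
The set $R_k=\Z+\Z\beta_1+\dots+\Z\beta_k+4\Z[\mu]$ is a subring of $R$. So the members of $\cl{h}$ with all coefficients in $R_k$ form a subclone $\D_k$, and $b_k\in\D_k\subseteq\D_{k+1}$. Modulo $4$, the elements of $R_k$ have degree at most $k+1$ in $\mu$, while $\beta_{k+1}$ has degree $k+2$. Thus $b_{k+1}\notin\D_k$.
\end{proof}

\begin{thm}\label{THM:idem}
The clone $\I$ is the join of all restless clones.
\end{thm}
\begin{proof}
By Lemma \ref{LEM:restlessIdem} the join is contained in $\I$. Let $f\in\I^{(n)}$. Choose pairwise disjoint countably infinite sets $W_1,\dots,W_4\subseteq X$ and identify each of them with $R$. For $i=1,2,3$ let $g_i$ agree with $\ell_n$ on $W_i^n$ and with $f$ elsewhere. Let $g_4$ be a ternary function which agrees with $\ell_3$ on $W_4^3$, and which at every other triple with a repeated entry returns that entry. These four functions are idempotent and generate restless clones by Lemma \ref{LEM:gadget}.

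We claim that $f=g_4(g_1,g_2,g_3)$. If $x\in X^n$ lies in none of $W_1^n,W_2^n,W_3^n$, then $g_1(x)=g_2(x)=g_3(x)=f(x)$, and $g_4$ returns this value. If $x\in W_i^n$ with $i\leq3$, then $g_i(x)\notin W_4$ and the other two values equal $f(x)$. Again $g_4$ returns $f(x)$.
\end{proof}

\subsection{Points, constants and subsets}
Call an atom \emph{unary} iff it is not contained in $\I$. Such an atom $\A$ contains a unary function $u\neq\id$ and is generated by it. We write $\fix(\A)=\fix(u)$; this is the set of all $a$ with $\A\subseteq\Pol(\{a\})$. Every retraction and every involution other than $\id$ generates a unary atom.

\begin{thm}\label{THM:points}
Let $X$ be infinite and let $\Phi:\Cl(X)\to\Cl(X')$ be an isomorphism. Then there is a bijection $\gamma:X\to X'$ such that $\Phi(\Pol(\{a\}))=\Pol(\{\gamma(a)\})$ for all $a\in X$. In particular $|X|=|X'|$.
\end{thm}
\begin{proof}
The retractions give uncountably many atoms of $\Cl(X)$, so $X'$ is infinite. By Theorem \ref{THM:idem}, $\Phi$ sends the idempotent clone of $X$ to that of $X'$, and hence it matches the unary atoms of the two lattices. For a unary atom $\A$, Fact \ref{FAC:idem} gives
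$$
\I\vee\A=\bigcap_{a\in\fix(\A)}\Pol(\{a\}),
$$
the empty intersection being $\OO$. In particular $\I\vee\cl{c_a}=\Pol(\{a\})$. The clones $\Pol(\{a\})$ are pairwise incomparable. So they are exactly the maximal ones among the clones $\I\vee\A\neq\OO$ with $\A$ a unary atom, and $\Phi$ respects this description.
\end{proof}

After composing with conjugation by $\gamma^{-1}$, we may restrict our attention to the following automorphisms.

\begin{defn}
An automorphism of $\Cl(X)$ is \emph{normalized} iff it maps each $\Pol(\{a\})$ to itself. A clone is \emph{fixed} iff every normalized automorphism maps it to itself.
\end{defn}

The normalized automorphisms form a group, and arbitrary meets and joins of fixed clones are fixed. All automorphisms are inner iff all clones are fixed. From now on $\Phi$ denotes a normalized automorphism. Note that $\fix(\Phi(\A))=\fix(\A)$ for every unary atom $\A$.

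\begin{lem}\label{LEM:constants}
For all $a\in X$, the clone $\cl{c_a}$ is fixed.
\end{lem}
\begin{proof}
Write $\Phi(\cl{c_a})=\cl{u}$ with $u$ unary, so that $\fix(u)=\{a\}$. As $\cl{u}$ is an atom, either $u^2=\id$ or $u\in\cl{u^2}$. In both cases $u$ has finitely many powers, so $u^p$ is a retraction for some $p\geq1$. If $u^p\neq\id$, then $u^p$ generates $\cl{u}$ and has $a$ as its only fixed point. Then $u^p=c_a$ and we are done.

Otherwise $u$ is a permutation of finite order. Pick $b\neq a$ and a retraction $r$ which moves only $b$. The conjugate $u\circ r\circ u^{-1}$ moves only $u(b)\neq b$, so $\cl{u,r}$ contains at least three atoms. On the other hand, $\Phi^{-1}(\cl{r})$ is generated by a unary function $r'$ which moves only $b$. The unary members of $\cl{c_a,r'}$ are $\id$, $c_a$ and $r'$, so this clone contains just two atoms. Since $\Phi(\cl{c_a,r'})=\cl{u,r}$, this is a contradiction.
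\end{proof}

\begin{cor}\label{COR:subsets}
For all nonempty $B\subseteq X$, the clone $\Pol(B)$ is fixed. Hence $\C$ and $\Phi(\C)$ always have the same subuniverses.
\end{cor}
\begin{proof}
$\Pol(B)$ is the largest clone whose unary constants are exactly the $c_a$ with $a\in B$.
\end{proof}

\begin{cor}\label{COR:retractions}
If $u$ is a retraction or an involution, then $\cl{u}$ is fixed.
\end{cor}
\begin{proof}
We may assume $u\neq\id$ and write $\Phi(\cl{u})=\cl{v}$ with $v$ unary. For each $x$ the set $\{x,u(x)\}$ is a subuniverse of $\cl{u}$, so it contains $v(x)$. Moreover $v(x)=x$ iff $u(x)=x$. Thus $v=u$.
\end{proof}

\section{The automorphisms on infinite sets}\label{SEC:infinite}

\subsection{Relations with room to spare}
Retractions with two values suffice to test a binary relation, provided that its two coordinates use disjoint sets.

\begin{lem}\label{LEM:binary}
Let $B_1,B_2\subseteq X$ be disjoint and let $\varnothing\neq\rho\subseteq B_1\times B_2$. Then $\Pol(B_1)\cap\Pol(B_2)\cap\Pol(\rho)$ is fixed.
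\end{lem}
\begin{proof}
For $(a,b)\in B_1\times B_2$, let $h_{a,b}$ send $B_1$ to $a$ and everything else to $b$. This is a retraction in $\D=\Pol(B_1)\cap\Pol(B_2)$, and it preserves $\rho$ iff $(a,b)\in\rho$. For $f\in\D^{(n)}$ we have
$$
f(h_{a_1,b_1},\dots,h_{a_n,b_n})=h_{f(a_1,\dots,a_n),\,f(b_1,\dots,b_n)}.
$$
Hence $\D\cap\Pol(\rho)$ is the largest subclone of $\D$ which contains $h_{a,b}$ for precisely the pairs $(a,b)\in\rho$. Now use Corollaries \ref{COR:subsets} and \ref{COR:retractions}.
\end{proof}

A relation of arbitrary arity reduces to this case if we can use points of $X$ as names for its tuples.

\begin{lem}\label{LEM:room}
Let $Y\subseteq X$ be co-large, let $K\neq\varnothing$, and let $\varnothing\neq\rho\subseteq Y^K$ with $|\rho|\leq|X|$. Then $\C=\Pol(Y)\cap\Pol(\rho)$ is fixed.
\end{lem}
\begin{proof}
Choose disjoint sets $W_1,W_2\subseteq X\setminus Y$ and bijections $\nu_i:W_i\to\rho$. For $i=1,2$ let $\C_i$ consist of all functions $f$ which preserve $Y$ and $W_i$ and satisfy
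\begin{equation}\label{EQ:copy}
\nu_i(f(w_1,\dots,w_n))=f(\nu_i(w_1),\dots,\nu_i(w_n))\quad\text{for all } w_1,\dots,w_n\in W_i,
\end{equation}
where $f$ acts coordinatewise on the right. Condition \eqref{EQ:copy} says that $f$ preserves each of the relations
$$
\{(w,\nu_i(w)_k):w\in W_i\}\subseteq W_i\times Y\qquad(k\in K).
$$
By Lemma \ref{LEM:binary}, $\C_i$ is an intersection of fixed clones. Clearly $\C_i\subseteq\C$, so it remains to show $\C\subseteq\C_1\vee\C_2$.

Let $f\in\C^{(n)}$. Because $f$ preserves $\rho$, we can change its values on $W_i^n$, and nowhere else, so as to obtain a function $f_i\in\C_i$. For $x\in X^n$ and $y,z\in X$ set
$$
s(x,y,z)=\begin{cases}z&\text{if } x\in W_1^n,\\ y&\text{otherwise.}\end{cases}
$$
On $Y$ and on $W_2$ this function is the projection onto $y$, so $s\in\C_2$. Finally $f(x)=s(x,f_1(x),f_2(x))$ for all $x\in X^n$.
\end{proof}

\begin{lem}\label{LEM:restrict}
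If $\C$ is finitely generated and $Y$ is a co-large subuniverse of $\C$, then $\Phi(\C)\rest Y=\C\rest Y$.
\end{lem}
\begin{proof}
Fix $n$ and regard $\rho=\{f\rest Y:f\in\C^{(n)}\}$ as a subset of $Y^{Y^n}$. This relation is countable, and $\C$ preserves both $Y$ and $\rho$. By Lemma \ref{LEM:room}, so does $\Phi(\C)$. Applying an $n$-ary $g\in\Phi(\C)$ to the $n$ projections in $\rho$, we get $g\rest Y\in\rho$. Thus $\Phi(\C)\rest Y\subseteq\C\rest Y$. Since $\Phi$ preserves compactness, $\Phi(\C)$ is finitely generated as well, and the same argument for $\Phi^{-1}$ gives the other inclusion.
\end{proof}

We say that a subuniverse $Y$ \emph{separates} $\C$ iff distinct members of $\C$ have distinct restrictions to $Y$.

\begin{lem}\label{LEM:criterion}
Let $\C$ be finitely generated and separated by $Y_0$. Suppose that for every finite $F\subseteq X$, the subuniverse of $\C$ generated by $Y_0\cup F$ is co-large. Then $\C$ is fixed.
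\end{lem}
\begin{proof}
Let $g\in\Phi(\C)$ be $n$-ary. By Lemma \ref{LEM:restrict} there is $f\in\C$ with $f\rest Y_0=g\rest Y_0$. Given $x\in X^n$, let $Y$ be generated by $Y_0$ and the entries of $x$. Then $g\rest Y=f'\rest Y$ for some $f'\in\C$, and $f'=f$ since $Y_0$ separates $\C$. So $g(x)=f(x)$ for all $x$, and we have shown $\Phi(\C)\subseteq\C$. Applying this to $\Phi^{-1}$ gives equality.
\end{proof}

\subsection{On uncountable sets there is always room}
We have now collected everything needed for the main theorem.

\begin{thm}\label{THM:uncountable}
Let $X$ be uncountable. Every isomorphism from $\Cl(X)$ onto a clone lattice $\Cl(X')$ is conjugation by a unique bijection from $X$ onto $X'$. In particular, all automorphisms of $\Cl(X)$ are inner, and
$$
\Aut(\Cl(X))\cong\Sym(X).
$$
\end{thm}
\begin{proof}
By Theorem \ref{THM:points} it suffices to show that every clone is fixed. Each clone is a join of finitely generated ones, so let $\C$ be finitely generated, and hence countable. For any two distinct members of $\C$ of the same arity, choose a tuple at which they differ. The entries of these tuples generate a countable subuniverse $Y_0$ which separates $\C$. Together with any finite set, $Y_0$ still generates a countable subuniverse, and countable subsets of $X$ are co-large. So Lemma \ref{LEM:criterion} applies. The bijection is unique because it is determined by the images of the clones $\cl{c_a}$.
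\end{proof}

\begin{cor}
On an uncountable set, a clone is invariant under all automorphisms of the clone lattice iff it is closed under conjugation.
\end{cor}

\subsection{What survives on countable sets}
In this subsection $X$ is countably infinite. A finite set can now generate all of $X$, so Lemma \ref{LEM:criterion} no longer covers every finitely generated clone. However, unary functions can be used to make room.

\begin{lem}\label{LEM:aboveUnary}
Every clone containing $\Oo$ is fixed.
\end{lem}
\begin{proof}
Take $X=\omega\times\omega$ and put
$$
e(i,j)=(i,j+1),\qquad d(i,j)=(i,\max(j-1,0)).
$$
Then $d\circ e=\id$. Both functions are finite-to-one and act in the same way on every row $\{i\}\times\omega$. So a single row separates $\cl{e,d}$, and this clone is fixed by Lemma \ref{LEM:criterion}.

Let $u\in\Oo$, set $w=e\circ u\circ d$, and choose a retraction $r$ with the same kernel as $w$. The range of $w$ is co-large, and so is the range of $r$, since $w(i,0)=w(i,1)$ for all $i$. The bijection $r(x)\mapsto w(x)$ between the two ranges therefore extends to a permutation $\sigma$ of $X$, and $u=d\circ\sigma\circ r\circ e$. Every permutation is a product of two involutions. Hence $\Oo$ is generated by $e$, $d$, the retractions and the involutions, and $\cl{\Oo}$ is fixed by Corollary \ref{COR:retractions}.

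Now let $\C\supseteq\Oo$ and $f\in\C^{(n)}$. The function
$$
f'(x_1,\dots,x_n)=e(f(d(x_1),\dots,d(x_n)))
$$
lies in $\C$ and preserves the co-large set $Y=e[X]$. By Lemma \ref{LEM:restrict} there is $g\in\Phi(\cl{f'})\subseteq\Phi(\C)$ with $g\rest Y=f'\rest Y$. Then
$$
f(x_1,\dots,x_n)=d(g(e(x_1),\dots,e(x_n))),
$$
and $d,e\in\Phi(\C)$. So $\C\subseteq\Phi(\C)$, and the same argument for $\Phi^{-1}$ gives equality.
\end{proof}

\begin{lem}\label{LEM:unary}
For every $u\in\Oo$, the clone $\cl{u}$ is fixed.
\end{lem}
\begin{proof}
The \emph{orbit} of $x$ is the subuniverse $\{u^k(x):k\geq0\}$, and $x$ is \emph{periodic} iff $u^k(x)=x$ for some $k\geq1$. A subuniverse separates $\cl{u}$ as soon as distinct powers of $u$ differ on it and non-constant powers remain non-constant on it. We distinguish three cases.

If $u$ has only finitely many powers, then all orbits are finite and some finite subuniverse separates $\cl{u}$. Lemma \ref{LEM:criterion} applies.

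Suppose next that $u$ has infinitely many powers and that all points of $u[X]$ are periodic. Again all orbits are finite, and $u$ has a sequence of cycles of strictly increasing lengths. Lemma \ref{LEM:criterion} applies to the union $Y_0$ of every second cycle of this sequence.

In the remaining case the powers of $u$ are all distinct, and there is $x_0$ such that $u(x_0)$ is not periodic. The clone $\cl{u}$ has a largest proper subclone, namely $\cl{u^2,u^3}$. So $\Phi(\cl{u})$ has one too, and is therefore generated by a single function. Since $\cl{\Oo}$ is fixed, $\Phi(\cl{u})=\cl{v}$ for a unary $v$. By Corollary \ref{COR:subsets}, every point has the same orbit under $u$ and under $v$. We show $v(x)=u(x)$ for all $x$.

Assume first that $u(x)$ is not periodic. Then $u(x)\neq x$, so $v(x)=u^k(x)$ for some $k\geq1$, and $u(x)$ lies in the orbit of $v(x)$. Hence $u(x)=u^{k+l}(x)$ for some $l\geq0$, which forces $k=1$. In particular $v(x_0)=u(x_0)$.

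If $u(x)$ is periodic, then the orbit of $x$ is finite. We claim that
$$
(v(x_0),v(x))\in\rho=\{(u^k(x_0),u^k(x)):k\geq0\}.
$$
If the orbit of $x_0$ is finite as well, this follows from Lemma \ref{LEM:restrict}, applied to the union of the two orbits. Otherwise the two orbits are disjoint, and $v$ preserves $\rho$ by Lemma \ref{LEM:binary}. This proves the claim. The equation $u^k(x_0)=v(x_0)=u(x_0)$ holds only for $k=1$, so $v(x)=u(x)$.
\end{proof}

\begin{thm}\label{THM:countable}
Let $X$ be countably infinite. For every automorphism of $\Cl(X)$ there is an inner automorphism which agrees with it on all unary clones, on all clones containing $\Oo$, and on all maximal clones.
\end{thm}
\begin{proof}
By Theorem \ref{THM:points} we have to show that these clones are fixed. For the first two kinds this follows from Lemmas \ref{LEM:unary} and \ref{LEM:aboveUnary}. Let $\C$ be maximal with $\C^{(1)}\neq\Oo$. Since $\cl{\Oo}$ and $\C\cap\cl{\Oo}$ are fixed, $\Phi(\C)$ has the same unary part as $\C$. Thus both clones are contained in $\Pol(\C^{(1)})$, where $\C^{(1)}$ is viewed as a subset of $X^X$. That clone has unary part $\C^{(1)}$, so it is not $\OO$. By maximality it equals both $\C$ and $\Phi(\C)$.
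\end{proof}

A clone containing $\Oo$ is closed under conjugation. Combining Theorems \ref{THM:uncountable} and \ref{THM:countable}, we obtain the following, which applies in particular to every member of the chain from \cite{Pin04}.

\begin{cor}
For every infinite $X$, each automorphism of $\Cl(X)$ is the identity on the interval $[\cl{\Oo},\OO]$.
\end{cor}

\section{Outer automorphisms on finite sets}

\subsection{Two affine clones}
Let $k=2^s$ with $s\geq3$, let $X=\Z_k$, and let $\eps=k/2$. Then $\eps$ is divisible by $4$, and $\eps x$ depends only on the parity of $x$.

\begin{nota}
We set
$$
m(x,y,z)=x-y+z,\qquad m'(x,y,z)=x-y+z+\eps(x-y)(z-y).
$$
By $\M$ and $\M'$ we denote the clones of all functions which commute with $m$ and with $m'$, respectively, and we write $\M_0=\M\cap\M'$.
\end{nota}

The members of $\M$ are the \emph{affine} functions $\sum_i a_ix_i+b$. We shall often use that a clone containing $m$ is closed under integer linear combinations whose coefficients add up to $1$.

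\begin{lem}\label{LEM:pi}
There is an involution $\pi$ of $X$ such that conjugation by $\pi$ interchanges $m$ with $m'$, and hence $\M$ with $\M'$.
\end{lem}
\begin{proof}
The parity of $\binom{x}{2}$ depends only on $x$ modulo $4$, so we may set $\pi(x)=x+\eps\binom{x}{2}$. As $\pi(x)\equiv x\pmod 4$, this is an involution. Modulo $2$ we have
$$
\binom{x-y+z}{2}\equiv\binom{x}{2}+\binom{y}{2}+\binom{z}{2}+(x-y)(z-y).
$$
Therefore $\pi(\pi(x)-\pi(y)+\pi(z))=m'(x,y,z)$.
\end{proof}

Each statement below thus remains true when $m,\M$ and $m',\M'$ are interchanged.

\begin{lem}\label{LEM:M0}
An affine function $f=\sum_i a_ix_i+b$ lies in $\M_0$ iff at most one $a_i$ is odd. In particular $m\notin\M'$, and $\M$ and $\M'$ have the same unary part.
\end{lem}
\begin{proof}
For tuples $x,y,z$ put $p=x-y$ and $q=z-y$. Then
\begin{align*}
m'(f(x),f(y),f(z))-f(m'(x,y,z))
&=\eps\Big(\sum_i a_ip_i\Big)\Big(\sum_j a_jq_j\Big)-\eps\sum_i a_ip_iq_i\\
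&=\eps\sum_{i\neq j}a_ia_jp_iq_j.
\end{align*}
This vanishes identically iff $a_ia_j$ is even for all $i\neq j$. It follows that $\M^{(1)}\subseteq\M'$, and by symmetry the unary members of $\M'$ lie in $\M$.
\end{proof}

\subsection{Looking down and looking up}
The next two lemmas control all ways of leaving the interval $[\cl{m},\M]$.

\begin{lem}\label{LEM:down}
If $f\in\M\setminus\M_0$, then $m\in\cl{f}$.
\end{lem}
\begin{proof}
Say the first two coefficients of $f$ are odd. For each $y\in X$, the operation $p\cdot q=f(p,q,y,\dots,y)$ is a quasigroup operation on $X$. The inverse of a permutation of $X$ is its $(k!-1)$-th iterate. So the two divisions $p/q$ and $p\backslash q$, as functions of $p,q,y$, belong to $\cl{f}$. Hence so does
$$
t(x,y,z)=(x/(y\backslash y))\cdot(y\backslash z).
$$
This function is affine and satisfies $t(x,y,y)=x$ and $t(y,y,z)=z$. The only such function is $m$.
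\end{proof}

Taking iterated differences is a standard tool in the study of expansions of cyclic groups; compare \cite{PSV26} for polynomial clones on $\Z_8$, and \cite{AM21} for the fact that high differences vanish on finite abelian $p$-groups. What matters here is that no constants are needed.

\begin{lem}\label{LEM:up}
If $g\notin\M$, then $m'\in\cl{m,g}$.
\end{lem}
\begin{proof}
Let $g$ be $n$-ary. For $p\in X^n$ let $\Delta_p$ be the operator on functions $X^n\to X$ given by $(\Delta_ph)(x)=h(x+p)-h(x)$. These operators commute, and
\begin{equation}\label{EQ:delta}
\Delta_{p+q}=\Delta_p+\Delta_q+\Delta_p\Delta_q.
\end{equation}
Let $e_1,\dots,e_n$ be the unit vectors of $X^n$. We have $(1+\Delta_{e_i})^k=1$, and $k$ is a power of two, so $\Delta_{e_i}^k$ is twice an integer polynomial in $\Delta_{e_i}$. Therefore $\Delta_{e_i}^{ks}=0$. By \eqref{EQ:delta}, every $\Delta_p$ is a polynomial without constant term in the $\Delta_{e_i}$. So every product of $nks$ such operators is zero.

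Let $d$ be maximal such that $\Delta_{p_1}\cdots\Delta_{p_d}g\neq0$ for some $p_1,\dots,p_d$. Since $g$ is not affine, $d\geq2$. By maximality, each function $\Delta_{p_1}\cdots\Delta_{p_d}g$ is constant; call its value $B(p_1,\dots,p_d)$. By \eqref{EQ:delta} and maximality, $B$ is additive in each argument. Hence $c=B(e_{i_1},\dots,e_{i_d})\neq0$ for suitable indices. Every nonzero subgroup of $\Z_k$ contains $\eps$, so $ac=\eps$ for some integer $a$. Then
\begin{align*}
a\,B\big((x-y)e_{i_1},(z-y)e_{i_2},\dots,(z-y)e_{i_d}\big)
&=\eps(x-y)(z-y)^{d-1}\\
&=\eps(x-y)(z-y).
\end{align*}
Now compute the left side by evaluating the iterated difference at the point $(y,\dots,y)$. It becomes an integer linear combination, with coefficient sum $0$, of functions $g(t_1,\dots,t_n)$. Here each $t_j$ has the form $y+\alpha(x-y)+\beta(z-y)$ with fixed integers $\alpha,\beta$, and so lies in $\cl{m}$. Adding $m$ to this combination shows $m'\in\cl{m,g}$.
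\end{proof}

It remains to match the two intervals themselves. For a submonoid $U$ of the common unary part of $\M$ and $\M'$, put
$$
\C_U=\{f\in\M:f(x,\dots,x)\in U\},\qquad \C'_U=\{f\in\M':f(x,\dots,x)\in U\}.
$$
Call $U$ \emph{admissible} iff it is closed under pointwise application of $m$.

\begin{lem}\label{LEM:interval}
The map $U\mapsto\C_U$ is an order isomorphism from the admissible monoids onto $[\cl{m},\M]$, and $\C_U=\cl{U\cup\{m\}}$. Likewise, $U\mapsto\C'_U$ is an order isomorphism from the admissible monoids onto $[\cl{m'},\M']$, and $\C'_U=\cl{U\cup\{m'\}}$.
\end{lem}
\begin{proof}
Every affine function satisfies
\begin{equation}\label{EQ:affine}
f(x_1,\dots,x_n)=f(x_1,\dots,x_1)+\sum_i a_i(x_i-x_1).
\end{equation}
Let $U$ be admissible. By \eqref{EQ:affine}, $f(u_1,\dots,u_n)\in U$ whenever $f\in\C_U$ and $u_1,\dots,u_n\in U$. So $\C_U$ is a clone. It contains $m$, has unary part $U$, and by \eqref{EQ:affine} is generated by $U$ and $m$. Conversely, the unary part $U$ of a clone $\C\in[\cl{m},\M]$ is admissible, and $\cl{U\cup\{m\}}\subseteq\C\subseteq\C_U$. This proves the first assertion.

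By symmetry, the second assertion holds with the monoids closed under $m'$ in place of the admissible ones. We show that these are the same monoids. Let $U$ be admissible, so that $H=\{u-\id:u\in U\}$ is an additive group of unary affine functions. Modulo $2$, each member of $H$ is one of $0$, $1$, $x$, $x+1$. Comparing these four, we see that
$$
\eps hh'\in\{0,\eps h,\eps h'\}\subseteq H\qquad\text{for all } h,h'\in H.
$$
For $u,v,w\in U$ it follows that $m'(u,v,w)=m(u,v,w)+\eps(u-v)(w-v)$ lies in $U$. So $U$ is closed under $m'$. The converse follows by conjugating with $\pi$.
\end{proof}

\subsection{The exchange}
The two intervals are disjoint because $m\notin\M'$. Define $\Psi:\Cl(X)\to\Cl(X)$ by letting it interchange $\C_U$ and $\C'_U$ for every admissible $U$, and leave all other clones in place.

\begin{thm}\label{THM:outer}
Let $|X|\geq8$ be a power of two. Then $\Psi$ is an automorphism of $\Cl(X)$ which is not inner.
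\end{thm}
\begin{proof}
As $\Psi$ is its own inverse, it is an automorphism once it is monotone. Let $\D\subseteq\E$ be clones. If neither is moved, there is nothing to prove. If both are moved, then they lie in the same interval, since $m\notin\M'$ and $m'\notin\M$. In this case $\Psi(\D)\subseteq\Psi(\E)$ by Lemma \ref{LEM:interval}. Up to symmetry, two cases remain.

Suppose that $\D=\C_U$ and that $\E$ is not moved. Since $m\in\E$, we have $\E\nsubseteq\M$. By Lemma \ref{LEM:up}, $m'\in\E$. Hence $\Psi(\D)=\cl{U\cup\{m'\}}\subseteq\E$.

Suppose that $\E=\C_U$ and that $\D$ is not moved. Since $\D\subseteq\M$, we have $m\notin\D$. By Lemma \ref{LEM:down}, $\D\subseteq\M_0\subseteq\M'$. Also $\D^{(1)}\subseteq U$, so $\D\subseteq\C'_U=\Psi(\E)$.

Thus $\Psi$ is an automorphism. It leaves every $\cl{c_a}$ in place, which no inner automorphism other than the identity does. But it moves $\cl{m}$.
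\end{proof}

The same exchange can be performed independently for all conjugates of the pair $\{m,m'\}$.

\begin{thm}\label{THM:many}
Let $|X|=k\geq8$ be a power of two. Then $\Aut(\Cl(X))$ contains a semidirect product $(\Z_2)^{k!/k^2}\rtimes\Sym(X)$, in which $\Sym(X)$ is the group of inner automorphisms.
\end{thm}
\begin{proof}
The permutations commuting with $m$ are the $k^2/2$ affine ones, so $m$ has $2\cdot k!/k^2$ conjugates. By Lemma \ref{LEM:M0} these permutations also commute with $m'$. Hence $m^\gamma\mapsto(m')^\gamma$ is a well-defined map on the conjugates of $m$. It has no fixed points, and by Lemma \ref{LEM:pi} it is an involution. So it splits the conjugates into $k!/k^2$ pairs. Each pair determines one conjugate of $\Psi$.

A clone in $[\cl{m},\M]$ contains only one function $t$ with $t(x,y,y)=t(y,y,x)=x$, namely $m$. Therefore the automorphisms belonging to different pairs move disjoint sets of clones. They generate a group isomorphic to $(\Z_2)^{k!/k^2}$, which is normalized by the inner automorphisms. All its members leave every $\cl{c_a}$ in place, so only the identity among them is inner.
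\end{proof}

For $k=8$ the exponent $k!/k^2$ is $630$.

\subsection{A picture of the exchange}
The automorphism $\Psi$ swaps the two intervals drawn as bold lines. Every other clone on $X$ stays where it is.

\begin{center}
\setlength{\unitlength}{1pt}
\begin{picture}(240,185)(0,-10)
\put(120,10){\circle*{5}}
\put(128,0){$\cl{m}\cap\cl{m'}$}
\put(30,55){\circle*{5}}
\put(2,52){$\cl{m}$}
\put(210,55){\circle*{5}}
\put(217,52){$\cl{m'}$}
\put(120,70){\circle*{5}}
\put(126,58){$\M_0$}
\put(120,100){\circle*{5}}
\put(125,107){$\cl{m,m'}$}
\put(30,115){\circle*{5}}
\put(8,113){$\M$}
\put(210,115){\circle*{5}}
\put(217,113){$\M'$}
\put(120,160){\circle*{5}}
\put(128,163){$\M\vee\M'$}
\put(120,10){\line(-2,1){90}}
\put(120,10){\line(2,1){90}}
\put(120,10){\line(0,1){60}}
\put(30,55){\line(2,1){90}}
\put(210,55){\line(-2,1){90}}
\put(120,70){\line(-2,1){90}}
\put(120,70){\line(2,1){90}}
\put(120,100){\line(0,1){60}}
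\put(30,115){\line(2,1){90}}
\put(210,115){\line(-2,1){90}}
\linethickness{2pt}
\put(30,55){\line(0,1){60}}
\put(210,55){\line(0,1){60}}
\end{picture}
\end{center}

\begin{thebibliography}{10}

\bibitem{AM21}
E.~Aichinger and J.~Moosbauer, \emph{Chevalley--Warning type results on abelian groups}, J. Algebra \textbf{569} (2021), 30--66.

\bibitem{Gav65}
G.~P. Gavrilov, \emph{On functional completeness in countable-valued logic} (Russian), Problemy Kibernetiki \textbf{15} (1965), 5--64.

\bibitem{GP08}
M.~Goldstern and M.~Pinsker, \emph{A survey of clones on infinite sets}, Algebra Universalis \textbf{59} (2008), 365--403.

\bibitem{GSS13}
M.~Goldstern, G.~S\'agi and S.~Shelah, \emph{Clones above the unary clone}, arXiv:1108.2061.

\bibitem{GS09}
M.~Goldstern and S.~Shelah, \emph{Large intervals in the clone lattice}, arXiv:math/0208066.

\bibitem{Jez82}
J.~Je\v{z}ek, \emph{The lattice of equational theories. Part III: Definability and automorphisms}, Czechoslovak Math. J. \textbf{32} (1982), 129--164.

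\bibitem{Kis04}
A.~Kisielewicz, \emph{Definability in the lattice of equational theories of commutative semigroups}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3483--3504.

\bibitem{Mal66}
A.~I. Mal'cev, \emph{Iterative algebras and Post varieties} (Russian), Algebra i Logika \textbf{5} (1966), no.~2, 5--24.

\bibitem{Pin04}
M.~Pinsker, \emph{Clones containing all almost unary functions}, arXiv:math/0401102.

\bibitem{PinConj}
\bysame, \emph{Precomplete clones on infinite sets which are closed under conjugation}, arXiv:math/0409217.

\bibitem{Pin07}
\bysame, \emph{Algebraic lattices are complete sublattices of the clone lattice over an infinite set}, Fund. Math. \textbf{195} (2007), 1--10.

\bibitem{PSV26}
M.~Plo\v{s}\v{c}ica, R.~Schwartzov\'a and I.~Varga, \emph{Expansions of the group $\Z_8$ (Part I)}, arXiv:2601.16553.

\bibitem{Sze04}
\'A.~Szendrei, \emph{A survey of clones closed under conjugation}, in: Galois Connections and Applications, Kluwer, Dordrecht, 2004.

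\end{thebibliography}
\end{document}
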